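\documentclass[prl, reprint, nofootinbib, amsmath, amssymb]{revtex4}
\usepackage{hyperref}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}

\title{{\bf On Macroscopic Acausality in Quadratic Gravity}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ghost of Quadratic Gravity can be reconciled with unitarity at the cost of causality. The known violations either last for one ghost lifetime or fade as a power of time. We show, at leading order in the $1/N$ expansion, that there is also a violation which does not fade. The two complex conjugate ghost poles attract each other gravitationally and form a hydrogen-like series of bound states. Those with spin three appear in photon scattering as time-reversed resonances, and we calculate their widths. Suitable wave packets are advanced by arbitrarily many ghost lifetimes, with probability approaching one. All of this happens below the ghost pair threshold, where the competing rules for complex poles agree.
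\end{abstract}
\maketitle

\section{Introduction}

Adding the two curvature-squared invariants to the Einstein action makes gravity renormalizable \cite{Stelle}. We couple this theory to $N$ Maxwell fields, whose quanta we call photons,\footnote{The signature is $(+,-,-,-)$, $\kappa^2=32\pi G$, and the renormalized cosmological constant is zero.}
\beq
S=\int d^4x\sqrt{-g}\left[\frac{2}{\kappa^2}R+\frac{1}{6f_0^2}R^2-\frac{1}{2\xi^2}C_{\mu\nu\alpha\beta}C^{\mu\nu\alpha\beta}-\frac14\sum_{a=1}^N F^a_{\mu\nu}F^{a\,\mu\nu}\right],
\eeq
and expand in $1/N$ at fixed $N\kappa^2$, $N\xi^2$ and $Nf_0^2$ \cite{Tomboulis}.

The spectrum contains a massive spin-two ghost. Building on Lee and Wick \cite{LW,Coleman}, Donoghue and Menezes interpret it as a \emph{Merlin mode}, a resonance whose decay products appear before it is made \cite{DM,DMunitarity}. They conclude that the theory is unitary and that causality fails only over the microscopic lifetime of this mode. They leave open the loops containing several ghosts with their full spectral functions.

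More is known about such loops. The dressed ghost has two complex masses, $M$ and $M^*$, so that a pair has a real threshold $E_0=M+M^*$. Above $E_0$, ordinary analytic continuation violates unitarity \cite{KuboKugo,ABCM}, and one needs an additional rule such as that of Cutkosky et al.\ \cite{CLOP} or the fakeon prescription \cite{AP}. Grinstein, O'Connell and Wise found in a scalar model that this threshold gives a one-loop acausal tail which falls as a power of time \cite{GOW}. Most recently Strumia has shown that Quadratic Gravity produces pairs of real energy and negative norm. He argues that a hybrid of the Lee-Wick and fakeon approaches survives this, again with power-law tails \cite{Strumia}. Bound states of complex ghosts have also been discussed, as a possible way of confining ghosts into normal particles \cite{bound}.

Here we include the Newtonian attraction between $M$ and $M^*$ to all orders. It changes the conclusion about causality. We find that the $J=3$ photon scattering amplitude has infinitely many Merlin resonances just below $E_0$, with widths $\Gamma_n\propto 1/n^3$ given in Eq.~\ref{widths}. There are three consequences.
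\begin{enumerate}
\item A packet matched to the $n$th level is advanced by $2/\Gamma_n\propto N^4n^3/|M|$, with probability tending to one at large $N$.
\item A short packet has an echo which precedes it by a Kepler period. The probability of the echo does not decrease when the period is increased.
\item For a fixed packet overlapping $E_0$, the probability of an advance greater than $t$ falls no faster than $t^{-2/3}$, whichever unitary rule is used above threshold. The one-loop tail corresponds to $t^{-2}$.
\end{enumerate}
To our knowledge these resonances and their consequences are new. The methods are standard ones from positronium \cite{NRQED} and Rydberg atoms \cite{Rydberg}. As in those problems, the $S$ matrix is obtained by summing the leading diagrams and counting the powers of the remainder. We do not attempt a nonperturbative construction at finite $N$.

\section{The propagator}

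At leading order the photon loops are summed in the graviton propagator. Its spin-two part is \cite{Tomboulis,DM}
\beq\label{prop}
D_2^{-1}(q^2)=q^2\left[1-a\,q^2\ln\left(\frac{-q^2}{\Lambda^2}\right)\right],\qquad a=\frac{N\kappa^2}{320\pi^2}=\frac{NG}{10\pi},
\eeq
where the running coupling $\xi$ has been traded for the scale $\Lambda$. We will check the value of $a$ below. The spin-zero part contains the massless term of General Relativity and a normal massive scalar. We take the scalar mass to be generic, so that none of its thresholds lies at $E_0$.

Let us look for a pole at $q^2=M^2$, with $M=|M|e^{i\theta}$ and $0<\theta<\pi/2$. The imaginary and real parts of $1/(aM^2)=\ln(-M^2/\Lambda^2)$ give
\beq\label{pole}
a|M|^2=\frac{\sin\varphi}{\varphi},\qquad a\Lambda^2=\frac{\sin\varphi}{\varphi}\,e^{\varphi\cot\varphi},\qquad \varphi=\pi-2\theta .
\eeq
The second expression decreases from $e$ to $0$ as $\varphi$ runs from $0$ to $\pi$. The condition for Eq.~\ref{prop} to have no tachyon is $a\Lambda^2<e$. Every tachyon-free coupling therefore has exactly one pair of complex poles, and we may label the coupling by $\theta$. Cauchy's theorem then gives Coleman's representation \cite{Coleman},
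\beq\label{spectral}
D_2(q^2)=\frac{1}{q^2}-\frac{\beta}{q^2-M^2}-\frac{\beta^*}{q^2-M^{*2}}+\frac1\pi\int_0^\infty d\sigma\,\frac{\rho(\sigma)}{q^2-\sigma},\qquad \beta=\frac{1}{1+aM^2},
\eeq
with $\rho>0$.

Three combinations of the masses will be important:
\beq\label{real}
E_0=M+M^*=2|M|\cos\theta,\qquad \mu=\frac{MM^*}{M+M^*}=\frac{|M|}{2\cos\theta},\qquad \alpha=GMM^*=\frac{10\pi}{N}\,\frac{\sin2\theta}{\pi-2\theta}.
\eeq
They are the threshold, the reduced mass and the gravitational fine structure constant of the pair, and all are real and positive. At large $N$ the quantities $|M|$ and $\theta$ stay fixed, while $\alpha$ is of order $1/N$.

\section{The good news}

Below $E_0$ there is no ambiguity in the amplitudes. We define the loop energy integrals by the Lee-Wick contour, which is the deformation of the Euclidean contour that crosses no poles. This is the common starting point of Refs.~\cite{LW,CLOP,AP}, and it is our only assumption about how the ghost is quantized.

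Insert Eq.~\ref{spectral} in every graviton line and do the energy integrals. The result is time-ordered perturbation theory. Each intermediate state has a denominator $E-\sum_i\omega_i$, where $E$ is the total center of mass energy. Ordinary lines, including the continuum in Eq.~\ref{spectral}, have real $\omega_i\ge0$. The complex poles contribute
\beq
\omega(k)=\sqrt{k^2+M^2}\qquad{\rm or}\qquad\omega^*(k).
\eeq
Here ${\rm Im}\,\omega>0$. Since $d\omega/dk^2=1/(2\omega)$ has a positive real part, we also have ${\rm Re}\,\omega\ge{\rm Re}\,M$.

A state containing only one of the two kinds of complex line has an energy which is not real. A state containing both kinds has an energy whose real part is at least $E_0$. So for real $E<E_0$, no denominator with a complex line can vanish, at any order. The rules of Refs.~\cite{CLOP,AP} concern vanishing denominators and have nothing to act on. Complex conjugation merely interchanges $M$ and $M^*$, both of which are summed over, so that the only cuts are those through ordinary states. This is the familiar unitarity of these theories \cite{CLOP,AP,DMunitarity}.

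The same reasoning identifies what is singular as $E$ approaches $E_0$. It is the state with one slow $M$ and one slow $M^*$, possibly with additional soft quanta. For the pair alone the denominator is
\beq\label{denominator}
E-\omega(k)-\omega^*(k)=E-E_0-\frac{k^2}{2\mu}+\dots
\eeq
The continuum cannot cancel this singularity. If a continuum line replaces one member of the slow pair, the denominator acquires an imaginary part $\pm{\rm Im}\,M$ and is no longer small. This settles, for the pair threshold, the question about the spectral function raised in Ref.~\cite{DM}.

\section{The spectrum}

The force between $M$ and $M^*$ is fixed by general covariance. A constant potential $\Phi$ in $g_{00}=1+2\Phi$ is a rescaling of time, and so it moves a pole at energy $m$ to $m(1+\Phi)$. This is true for complex $m$ and for any residue. Each constituent therefore couples to a soft graviton through its own mass, and the factors $-\beta$ and $-\beta^*$ cancel between propagators and vertices. At small momentum transfer the exchanged graviton is that of General Relativity. The potential is then $-GMM^*/r=-\alpha/r$, which is real and attractive.

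Define
\beq
\nu(E)=\alpha\sqrt{\frac{\mu}{2(E_0-E)}} .
\eeq
Each exchange of this potential, together with a denominator of the form of Eq.~\ref{denominator}, gives a factor of $\nu$. For $\nu$ of order one or larger, all of the ladder diagrams must be kept \cite{NRQED}. Their sum is the Born series for the resolvent of
\beq\label{hydrogen}
H=E_0+\frac{k^2}{2\mu}-\frac{\alpha}{r}.
\eeq
This is the ordinary Hermitian Hamiltonian of hydrogen, with levels
\beq\label{levels}
E_n=E_0-\frac{\mu\alpha^2}{2n^2}.
\eeq
For normal unstable particles such as top quarks, the two widths would add and wash out the levels \cite{FadinKhoze}. Here the imaginary parts cancel.

The pair is made and destroyed within a distance of order $1/|M|$, so we need the resolvent at the origin. The Coulomb Green's function with a source at $r=0$ is $(\mu/2\pi r)\,\Gamma(1-\nu)\,W_{\nu,1/2}(2\mu\alpha r/\nu)$ \cite{Hostler}. As $r\to0$, its divergent terms are real and independent of $E$, and they belong with the short-distance part of the amplitude. What remains is
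\beq\label{green}
{\cal G}(E)=-\frac{\mu^2\alpha}{\pi}\left[\Psi(1-\nu)-\ln\nu+\frac{1}{2\nu}\right]
=-\mu^2\alpha\cot\pi\nu-\frac{\mu^2\alpha}{\pi}\left[\Psi(\nu)-\ln\nu+\frac1{2\nu}\right],
\eeq
where $\Psi$ is the digamma function. The last bracket is smooth and falls as $\nu^{-2}$. Near a level ${\cal G}\simeq|\psi_n(0)|^2/(E_n-E)$, with $|\psi_n(0)|^2=\mu^3\alpha^3/(\pi n^3)$, as it should.

\section{The bad news}

Some of these levels couple to photons with the wrong sign. To see this, we calculate the amplitude for two photons to make two spin-two quanta at rest, at first with real masses $m_1$ and $m_2$. The energy is $E=m_1+m_2$, and the angular momentum $J$ is the total spin.

At order $1/N$ there are two kinds of diagram. In one, the photons annihilate into a single virtual graviton, which then splits through the cubic vertex, including its photon loop. This contributes only for $J\le2$. In the other, both quanta attach to the photon line. For $J=3$ and $J=4$ we therefore need only Maxwell theory in the homogeneous background
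\beq
ds^2=dt^2-g_{ij}dx^idx^j,\qquad g_{ij}=\delta_{ij}+\kappa h_{ij},\qquad h_{ij}=e^{(1)*}_{ij}e^{im_1t}+e^{(2)*}_{ij}e^{im_2t},
\eeq
where the polarizations are traceless and have unit norm.

The Maxwell Hamiltonian is $\int d^3x\,g_{ij}({\cal E}^i{\cal E}^j+{\cal B}^i{\cal B}^j)/(2\sqrt g)$, in terms of the divergence-free flux densities ${\cal E}^i$ and ${\cal B}^i$. For photons moving along the $z$ axis these lie in the $xy$ plane. In that plane we write $h_{ab}=-\frac12h_{zz}\delta_{ab}+\hat h_{ab}$, with $\hat h$ traceless. The interaction becomes
\beq\label{interaction}
V=-\frac{\kappa}{2}h_{zz}H_0+\frac\kappa2\,\hat h_{ab}\int d^3x\,({\cal E}^a{\cal E}^b+{\cal B}^a{\cal B}^b)+\frac{\kappa^2}{4}h_{ij}h_{ij}H_0+\dots,
\eeq
where $H_0$ is the free Hamiltonian. The third term has spin zero and can be dropped. The first term emits a quantum with $S_z=0$, for which $e_{zz}=\sqrt{2/3}$, and leaves the photons unchanged. The second annihilates the photons and emits a quantum with $S_z=\pm2$.

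Take photons of opposite helicity, so that $J_z=2$. Both have the polarization vector $\epsilon=(\hat x+i\hat y)/\sqrt2$. The electric and magnetic terms each have the annihilation matrix element $-2(E/2)^2\epsilon^a\epsilon^b$. The annihilation amplitude is therefore
\beq\label{g}
g=\frac{\kappa E^2}{2}.
\eeq
In second order, the $S_z=0$ quantum has to be emitted first. If its mass is $m_i$, this step has the matrix element $-\kappa e_{zz}E/2$ and the energy denominator $-m_i$. Labeling the amplitudes by the two values of $S_z$, we find
\beq
A(0,2)=\frac{\kappa^2E^3}{2\sqrt6\,m_1},\qquad A(2,0)=\frac{\kappa^2E^3}{2\sqrt6\,m_2},\qquad A(1,1)=0 .
\eeq
The spin-three state is $(|2,0\rangle-|0,2\rangle)/\sqrt2$. The spin-four state is $\sqrt{3/14}\,(|2,0\rangle+|0,2\rangle)+\sqrt{4/7}\,|1,1\rangle$. Hence
\beq\label{A}
A_3=\frac{\kappa^2E^3}{4\sqrt3}\,\frac{m_1-m_2}{m_1m_2},\qquad A_4=\frac{\kappa^2E^3}{4\sqrt7}\,\frac{m_1+m_2}{m_1m_2}.
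\eeq

A Feynman diagram contains the production amplitude times the annihilation amplitude. This product is a rational function of the masses, equal to $A_J^2$ when they are real. At $m_1=M$ and $m_2=M^*$ it is still $A_J^2$, rather than $|A_J|^2$. For $J=4$ this is positive, and the levels are normal resonances. However, $M-M^*$ is imaginary, so that
\beq\label{negative}
A_3^2=-\frac{\kappa^4E_0^6\,({\rm Im}\,M)^2}{12|M|^4}=-\frac{2^{14}\pi^2}{3}\,\alpha^2\cos^6\theta\,\sin^2\theta\;<\;0 .
\eeq
This is an explicit $S$-wave example of the negative norm pairs discussed in Ref.~\cite{Strumia}. It is nonzero for every tachyon-free coupling.

\section{Unitarity}

For opposite helicities, the amplitude has the partial wave expansion $16\pi\sum_J(2J+1)\,T_J\,d^J_{22}(\vartheta)$, with $S_J=1+2iT_J$. We use the flavor singlet $N^{-1/2}\sum_a|\gamma_a\gamma_a\rangle$, for which annihilation diagrams gain a factor of $N$. As a check, single graviton exchange gives $T_2=-Ng^2D_2/(80\pi)$. Elastic unitarity, ${\rm Im}\,T_2^{-1}=-1$, then requires ${\rm Im}\,D_2^{-1}=N\kappa^2E^4/(320\pi)$, in agreement with Eq.~\ref{prop}.

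For $J=3$ there is just one singlet two-photon state, because equal helicities allow only even $J$. We can sum its on-shell rescattering exactly by writing
\beq
S_3=\frac{1+iK}{1-iK},
\eeq
where $K$ is the sum of the diagrams with the two-photon cuts removed. The ladders contribute $|\beta|^2A_3^2\,{\cal G}\,d^3_{22}/(4|M|^2)$ to the amplitude between two flavors. The factors $|\beta|^2$ and $1/(4|M|^2)$ come from the residues of the two poles. Using Eqs.~\ref{green} and \ref{negative},
\beq\label{K}
K=\frac{N|\beta|^2A_3^2}{448\pi|M|^2}\,{\cal G}+\dots=\eta\cot\pi\nu+K_0,\qquad
\eta=\frac{64\pi}{21}\,N\alpha^3|\beta|^2\cos^4\theta\,\sin^2\theta>0 .
\eeq
The background $K_0$ is of order $1/N$ and is smooth on the scale of the level spacing.\footnote{As always in gravity, an infrared regulator for the soft gravitons attached to the external particles is understood \cite{Weinberg}.}

The parameter $\eta$ is of order $\alpha^2$, and the widths will be of order $\mu\alpha^4$. Since these are small, we must check that nothing omitted competes with them. There are four kinds of correction.

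\emph{The background.} We have the identity
\beq
S_3+1=\frac{1}{1-iK_0}\;\frac{2}{1-i\eta'\cot\pi\nu},\qquad \eta'=\frac{\eta}{1-iK_0}.
\eeq
Thus $K_0$ changes the resonant terms only by factors of $1+O(1/N)$, even if it is complex. Loop corrections to $A_3$ are of the same relative size.

\emph{Short-range forces.} Hard exchanges, the conversion of $M$ into $M^*$, and photon loops give a contact potential of order $\alpha\,\delta^3({\bf r})/|M|^2$. This shifts the levels by an amount of order $\mu\alpha^4/n^3$, so it matters whether it is real. Complex conjugation interchanges $M$ and $M^*$. Interchanging them back multiplies both the initial and the final spin-three state by $-1$. The contact term is therefore real, apart from cuts through ordinary states.

The amplitudes on each side of such a cut must be connected, because one constituent with complex energy cannot turn by itself into particles with real energy. The two-photon cut is of order $N\kappa^4\sim1/N$. A cut through two gravitons or massive scalars is of order $\kappa^4\sim1/N^2$. Each additional graviton or scalar costs $1/N$, and converting a graviton into a photon pair costs $N\kappa^2\sim1$. At order $1/N$ this leaves only the two-photon cut, which has been removed from $K$. The level shift in $K$ is real at the order we need.

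\emph{Long-range forces.} The spin-independent corrections of order $\mu\alpha^4$ are the relativistic terms and the $1/r^3$ potential from the logarithm in Eq.~\ref{prop}. They conserve orbital angular momentum and give real shifts, by the same conjugation argument. The spin-orbit terms annihilate $S$ waves. The tensor forces, proportional to $Y_{2m}/r^3$, could mix our levels with the degenerate $D$ waves. However, the hydrogen radial functions obey \cite{PS}
\beq
\int_0^\infty dr\,r^2\,R_{n0}(r)\,\frac{1}{r^3}\,R_{n2}(r)=0 ,
\eeq
so there is no mixing at this order. The direct coupling of the $D$ waves to photons is suppressed by $\alpha^2$ in the amplitude. Soft photons couple to the neutral constituents only through pairs of field strengths, and give a negligible $1/r^7$ force.

\emph{Radiation.} Transitions between levels occur by quadrupole emission. With $r\sim1/(\mu\alpha)$ and $\omega\sim\mu\alpha^2$, the rate is of order $G\mu^2r^4\omega^5\sim\mu\alpha^7$.

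The only correction comparable to the widths is thus a real shift of order $\mu\alpha^4/n^3$. It is a quantum defect of order $\alpha^2$ \cite{Rydberg}, which we absorb into $\nu$ and $E_n$. At leading order we arrive at
\beq\label{S}
S_3(E)=\frac{1+i\eta\cot\pi\nu}{1-i\eta\cot\pi\nu},\qquad E<E_0 .
\eeq
This is exactly unitary. Near the $n$th level it becomes
\beq\label{widths}
S_3\simeq\frac{E-E_n+i\Gamma_n/2}{E-E_n-i\Gamma_n/2},\qquad
\Gamma_n=\frac{2\eta\mu\alpha^2}{\pi n^3}=\frac{64}{21}\,|\beta|^2\cos^3\theta\,\sin^2\theta\;\frac{N\alpha^5|M|}{n^3}.
\eeq
The poles are in the upper half plane. Every one of the levels is a Merlin resonance.

\section{Causality}

A packet in this partial wave has an incoming profile $u_{\rm in}(t+r)$ and an outgoing profile $u_{\rm out}(t-r)$, with
\beq
u_{\rm in}(\tau)=\int\frac{dE}{\sqrt{2\pi}}\,\chi(E)\,e^{-iE\tau},\qquad
u_{\rm out}(\tau)=\int\frac{dE}{\sqrt{2\pi}}\,\chi(E)\,S_3(E)\,e^{-iE\tau},
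\eeq
and $\int dE\,|\chi|^2=1$. The probability that the photons emerge more than a time $t$ before the nominal collision is
\beq
P(t)=\int_{-\infty}^{-t}d\tau\,|u_{\rm out}(\tau)|^2 .
\eeq
In what follows we use Eq.~\ref{S} just below $E_0$. Elsewhere we use only $|S_3|\le1$, which holds for any unitary rule.

\emph{One level.} Choose an incoming packet with a sharp front,
\beq
u_{\rm in}=\sqrt{\Gamma_n}\;\Theta(\tau)\,e^{-iE_n\tau-\Gamma_n\tau/2}.
\eeq
In terms of $x=2(E-E_n)/\Gamma_n$, its profile is $\chi\propto1/(x+i)$. The part at negative energy has vanishing weight at large $N$. As $N\to\infty$ at fixed $x$ we have $S_3\to(x+i)/(x-i)$. Since $|S_3|\le1$, dominated convergence gives $\chi S_3\propto1/(x-i)$ in norm, or
\beq\label{out}
u_{\rm out}\to-\sqrt{\Gamma_n}\;\Theta(-\tau)\,e^{-iE_n\tau+\Gamma_n\tau/2}.
\eeq
The outgoing packet ends when the incoming one begins. The mean advance is $2/\Gamma_n$, which exceeds the lifetime of the ghost by a factor of order $N^4n^3$.

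Causal scattering permits an advance of order the size of the target \cite{Wigner}, but that does not explain this result. The orbit has a size $2n^2/(\mu\alpha)$, which is much less than $1/\Gamma_n$. Surround it with a sphere whose radius $R$ lies well between these two scales. The outgoing photons cross the sphere before the incoming front reaches it with probability $P(2R)=e^{-2\Gamma_nR}$, which tends to one.

\emph{Many levels.} With $\zeta=(1-\eta)/(1+\eta)$, Eq.~\ref{S} can be written as a uniformly convergent series,
\beq\label{series}
S_3=\frac{\zeta-e^{-2\pi i\nu}}{1-\zeta e^{-2\pi i\nu}}=\zeta-(1-\zeta^2)\sum_{j\ge1}\zeta^{\,j-1}e^{-2\pi ij\nu}.
\eeq
For an ordinary Rydberg series the same expansion counts the returns of the electron to the nucleus \cite{Rydberg}. Here the sign of the exponent is reversed. The derivative of the phase is the Kepler period,
\beq
t_K=2\pi\frac{d\nu}{dE}=\frac{2\pi\nu^3}{\mu\alpha^2},\qquad (E_0-E)\,t_K=\pi\nu .
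\eeq

Take a packet of fixed smooth shape and compact support in energy, centered on $E_n$ and with width $n^{1/4}/t_K$. On its support, $2\pi\nu=2\pi n+t_K(E-E_n)+O(n^{-1/2})$. At large $n$ this gives, up to an error which vanishes in norm,
\beq
u_{\rm out}(\tau)=\zeta\,u_{\rm in}(\tau)-(1-\zeta^2)\sum_{j\ge1}\zeta^{\,j-1}e^{ijE_nt_K}\,u_{\rm in}(\tau+jt_K).
\eeq
The duration of the packet is $n^{-1/4}t_K$, so the terms separate. The $j$th echo comes $j$ periods early, with probability $p_j=(1-\zeta^2)^2\zeta^{2j-2}$. Summing these,
\beq\label{echo}
\lim_{n\to\infty}P(t_K/2)=1-\zeta^2\simeq4\eta .
\eeq
The period grows as $n^3$, while the probability stays fixed. In effect the pair travels out and falls back along its orbit backwards in time, and there is no damping along the way.

\emph{A fixed packet.} Finally, hold fixed any packet which is continuous and nonzero at $E_0$. Let
\beq
b(t)=\tfrac12(\mu\alpha^2)^{1/3}\left(\frac{2\pi}{t}\right)^{2/3}
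\eeq
be the binding energy of the orbit with period $t$. Then
\beq\label{tail}
\liminf_{t\to\infty}\frac{P(t)}{b(t)}\;\ge\;|\chi(E_0)|^2\sum_{j\ge1}p_j\,j^{2/3}.
\eeq

To prove this we must show that energies above $E_0$ cannot cancel the signal. Let $\Pi_t$ be the projector on $\tau<-t$. Let $F$ multiply by $f(y)$, where $y=(E_0-E)/b$. We take $f$ smooth, with $0\le f\le1$ and with compact support in $y>0$. In time, $F$ is a convolution with a rapidly decreasing kernel of width $1/b$. For any $\varepsilon>0$, the norm of $\Pi_{(1+\varepsilon)t}F(1-\Pi_t)$ therefore falls faster than any power of $bt\propto t^{1/3}$. Up to this error,
\beq
\sqrt{P(t)}=\|\Pi_tu_{\rm out}\|\ge\|\Pi_{(1+\varepsilon)t}F\,\Pi_tu_{\rm out}\|=\|\Pi_{(1+\varepsilon)t}F\,u_{\rm out}\| .
\eeq

The last expression involves only energies below threshold, where we can use Eq.~\ref{series}. Apart from a common factor $e^{-iE_0\tau}$, the phase of the $j$th term is $-bt\,(2jy^{-1/2}-y\tau/t)$. It has a nondegenerate stationary point at $\tau=-jt\,y^{-3/2}$. As $bt\to\infty$, the projector thus acts on this term by restricting it to $y<y_j=[j/(1+\varepsilon)]^{2/3}$, and it removes the $j=0$ term. The interference between different $j$ vanishes by the Riemann-Lebesgue lemma. Uniform convergence allows us to take the limit term by term, with the result
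\beq
\frac1b\,\|\Pi_{(1+\varepsilon)t}F\,u_{\rm out}\|^2\;\to\;|\chi(E_0)|^2\sum_{j\ge1}p_j\int_0^{y_j}dy\,f^2(y).
\eeq
Letting $f\to1$ and $\varepsilon\to0$ gives Eq.~\ref{tail}.

For small $\eta$ we have $p_j\simeq16\eta^2e^{-4\eta j}$, and the sum in Eq.~\ref{tail} becomes $(2/3)!\,(4\eta)^{1/3}$. The bound is then
\beq\label{twothirds}
P(t)\;\gtrsim\;\pi\,(2/3)!\;|\chi(E_0)|^2\;\Gamma_1^{1/3}\;t^{-2/3}.
\eeq
For comparison, at one loop the threshold is a square root. That gives $|u_{\rm out}|^2\propto|\tau|^{-3}$ and $P\propto t^{-2}$, which is the kind of tail found in Refs.~\cite{GOW,Strumia}. It has a finite mean advance $\int_0^\infty dt\,P(t)$. With Eq.~\ref{twothirds} the mean advance is infinite.

\section{What remains open}

Our results are leading terms in $1/N$. The separation of scales requires $\mu\alpha\ll{\rm Im}\,M$. At weak coupling $\theta\simeq N\alpha/20$, and this condition is $N\gg10$. Eq.~\ref{out} holds for each fixed $n$ as $N\to\infty$, and by itself shows that the ghost lifetime does not limit the advance. Eqs.~\ref{echo} and \ref{tail} are the large $n$ limits of the leading order $S$ matrix. At finite $N$, soft graviton radiation brings corrections of relative order $\alpha\ln(|M|t)$ \cite{Weinberg}. These become important only at times exponentially large in $N$, and we have not summed them.

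We have worked with the dressed propagator and the Lee-Wick contour. Our argument does not address approaches which keep the ghost pole real, or which retain the exponentially growing modes of the operator formalism \cite{KuboKugo,Buoninfante}.

The effect needs a collision energy close to twice the ghost mass, so it does not conflict with any experiment if the ghost is heavy. Nor have we exhibited a logical paradox, since the $S$ matrix is unitary. However, the usual reassurance that there is no time to act on an advanced signal no longer applies. It would be interesting to know what the theory predicts when an apparatus detects the outgoing photons and then tries to block the incoming ones.

\section{Summary}

The imaginary parts of $M$ and $M^*$ cancel in a pair, and gravity binds the pair into orbits of arbitrarily long period. In the spin-three channel the residues are negative, and unitarity turns each level into a Merlin resonance. We have calculated the resulting $S$ matrix at leading order in $1/N$ for every tachyon-free coupling.

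Unitarity survives this test, but the violation of causality is not confined to microscopic times. The resonances lie below the pair threshold, so no choice of rule above the threshold can remove them. Within this expansion, accepting Quadratic Gravity with Merlin modes means accepting macroscopic time advances in collisions near that energy.

\end{document}
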